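\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\geo}{G^{\mathrm{geo}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}

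\begin{document}
\title{The optimal exponents in the Furstenberg--Deligne theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an algebraic power series in $n$ variables over a field of characteristic $p$, of degree at most $d$ and height at most $h$. Adamczewski and Bell proved that its diagonal has degree at most $p^{A}$, with $A$ depending only on $n$, $d$ and $h$. We determine the best exponent. For $d\ge2$ it is $d\big(\binom{n+h}{n}-\binom hn\big)-1$. Apart from a few small cases, we find for every $p>n$ the exact maximum of the degree, and the maximum of the height up to a factor independent of $p$. For reductions of series with integer coefficients the best exponent is strictly smaller, and we determine it too.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many transcendental periods become algebraic functions when they are reduced modulo a prime. A classical example is the series $\sum_{m\ge0}\frac{(3m)!}{m!^3}t^m$.
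\begin{itemize}
\item It is a period of a pencil of plane cubics, and it is transcendental over $\Q(t)$.
\item Its coefficients are those of the powers of $x_1x_2x_3$ in $1/(1-x_1-x_2-x_3)$.
\item Modulo $p$, its $(1-p)$-th power is a polynomial of degree less than $p/3$.
\end{itemize}
The algebraicity in the third statement is a consequence of the second. The \emph{diagonal} of a series $f=\sum a(i_1,\dots,i_n)x_1^{i_1}\cdots x_n^{i_n}$ is $\Delta(f)=\sum_m a(m,\dots,m)t^m$. By a theorem of Furstenberg \cite{Fu} and Deligne \cite{De}, the diagonal of an algebraic series over a field of characteristic $p>0$ is algebraic. Deligne asked whether, for an algebraic series $f$ with integer coefficients, the degree of the reduction $\Delta(f)_{|p}$ grows at most polynomially with $p$.

The \emph{degree} and the \emph{height} of an algebraic series $f$ are the degree in $y$ and the total degree in $x=(x_1,\dots,x_n)$ of an irreducible polynomial $E$ with $E(x,f)=0$. Suppose that they are at most $d$ and $h$. Adamczewski and Bell \cite[Theorems 1.2 and 1.3]{AB} answered Deligne's question by bounding the degree of the diagonal by $p^{A_0}$, and its height by $A_0^2p^{A_0+1}$, for a very large constant $A_0(n,d,h)$. Set
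\[
L(h):=\binom{n+h}{n}-\binom{h}{n}.
\]
The best general exponent known for the degree in terms of $n$, $d$ and $h$ is $(d+1)L(h)$. It is due to Adamczewski, Bostan and Caruso \cite{ABC1,ABC2}, who also treat partial heights and Newton polytopes. For the height they obtain the exponent $(d+1)\binom{n+h}{n}$. In the other direction, \cite[Theorem 1.5]{AB} gives rational functions whose diagonals have degree at least $p^{(n-5)/2}$. Bounds in terms of differential equations, and conjectures on the Galois groups, can be found in \cite{VM,CFV}.

The purpose of this paper is to close the gap between the upper and lower bounds. Throughout, $n\ge2$ and $d,h\ge1$. We leave out the case $(n,d)=(2,1)$, where the diagonal is already algebraic in characteristic zero. Define
\[
(A,g):=\begin{cases}\big(L(h)-n,\ L(h-1)\big)&\text{if }d=1,\\
\big(dL(h)-1,\ (d-1)L(h-1)\big)&\text{if }d\ge2,\end{cases}
\qquad
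\kappa:=\frac dn\left(\binom{n+h}{n+1}-\binom{h}{n+1}\right).
\]
One has $g\ge2$ unless $h=1$ and $d\le2$, in which case $g=1$.

\begin{thm}\label{thm:main}
Let $f$ range over the algebraic power series in $n$ variables, of degree at most $d$ and height at most $h$, over fields of characteristic $p$.
\begin{enumerate}
\item[(i)] For every $p$, the series $\Delta(f)$ has degree at most $p^A$ and height at most $\kappa p^A$.
\item[(ii)] If $p>n$ and $g\ge2$, the maximum of the degree of $\Delta(f)$ is exactly
\[
p^A-p^{A-g}.
\]
It is attained over a finite field, by a series whose diagonal has height at least $p^A/(4n)$.
\end{enumerate}
\end{thm}

The exponent $A$ in the degree bound is optimal for $g=1$ as well (Remark \ref{rem:g1}). Part (i) refines the argument of \cite{ABC2}, and the main work lies in the lower bound.

Over the prime field there is an arithmetic obstruction to reaching this maximum. Put $n':=\binom n2$ if $n\ge3$, and $n':=0$ if $n=2$. Let $\lambda$ be the largest number of distinct complex eigenvalues of a direct sum of $n$ permutation matrices of size $d$ and $n'$ permutation matrices of size $h$. Set
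\[
A':=dL(h)-nd-n'(h-1)+\lambda .
\]

\begin{thm}\label{thm:Z}
Let $f\in\Z[[x_1,\dots,x_n]]$ range over the algebraic series of degree at most $d$ and height at most $h$, and let $D_p$ be the maximum of the degree of $\Delta(f)_{|p}$. Then $D_p\le p^{A'}$ for every prime $p$. If $g\ge2$, then
\[
p^{A'}-p^{A'-g}\le D_p\le p^{A'}
\]
for all but finitely many $p$.
\end{thm}

In two variables, for instance, the previous exponent was $(d+1)(2h+1)$, while $A=d(2h+1)-1$ and $A'=d(2h+1)-2$. The extremal series in Theorem \ref{thm:Z} depends on $p$. At a small cost in the height, one series serves for almost all primes.

\begin{thm}\label{thm:fixed}
If $g\ge2$, there is an algebraic series $f\in\Z[[x_1,\dots,x_n]]$ of degree at most $d$ and height at most $h+n$ such that $\Delta(f)_{|p}$ has degree exactly $p^A-p^{A-g}$ for all but finitely many $p$.
\end{thm}

\begin{rem}
For large $h$, the largest growth exponent of a \emph{single} integer series of degree at most $d$ and height at most $h$ thus lies between $A(n,d,h-n)$ and $A'(n,d,h)$. Both are asymptotic to $dnh^{n-1}/(n-1)!$ as $h\to\infty$. We do not determine its exact value. Our proofs give no bound for the exceptional primes in Theorems \ref{thm:Z} and \ref{thm:fixed}.
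\end{rem}

Section \ref{sec:strategy} describes the method. Section \ref{sec:frob} attaches a Frobenius system to a diagonal, and Section \ref{sec:mono} studies its monodromy. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:transfer} contains a specialization lemma, which is used to prove Theorem \ref{thm:fixed} in Section \ref{sec:fixed} and Theorem \ref{thm:Z} in Section \ref{sec:Z}.

\section{Strategy of proof}\label{sec:strategy}

\noindent\textbf{Step 1 (Frobenius systems).} We write $\Delta(f)$ as a linear form in a solution of a system $z=Hz^{(p)}$ of size $dL(h)$. Here $z^{(p)}$ is obtained by raising each entry to the power $p$. This uses the residue formula of \cite{BCCD,ABC2}. The matrix $H$ is a Hasse--Witt matrix, filtered by the faces of a polytope as in \cite{BV}. Some linear forms in $z$ are invariant under the Galois group, and this gives the upper bound.

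\medskip\noindent\textbf{Step 2 (Degeneration).} For generic coefficients the system lives on a toric variety, and its matrix is the identity at the fixed point. This is the expansion by which Adolphson and Sperber \cite{AS} prove that the Hasse--Witt matrix is generically invertible. Suitable toric curves through that point yield explicit pseudo-reflections in the Galois group, and we show that these generate a large group. For families of curves, the computation of monodromy modulo $p$ by degeneration appears in Ekedahl \cite{Ek}.

\medskip\noindent\textbf{Step 3 (Specialization).} The solutions have Weil height bounded independently of $p$. A small Galois group for infinitely many $p$ would therefore produce an algebraic relation in characteristic zero. Together with Nori's theorem \cite{No}, this lets us specialize the coefficients uniformly in $p$.

\medskip\noindent\textbf{Step 4 (Prime fields).} Over $\F_p$, the edges of the polytope contribute constants that lie in small finite fields, which lowers the exponent to $A'$. To see that nothing more is lost, we show that $H$ and its derivatives take sufficiently general values at $\F_p$-points. We use a several-variable form of Stepanov's method, modelled on its use by Mit'kin, Heath-Brown, and Ghosh and Ward (see \cite{GW}).

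\section{Frobenius systems and diagonals}\label{sec:frob}

\subsection{Notation}
Put $t=x_1\cdots x_n$. Let $M=\Z^n/\Z(1,\dots,1)$, and let $\eps_1,\dots,\eps_n$ be the images of the standard basis. Each $u\in M$ has a unique representative $\tilde u$ with smallest coordinate $0$, and we set $|u|=\sum\tilde u_i$. The set $P_h=\{u:|u|\le h\}$ has $L(h)$ elements. It consists of the lattice points of the simplex with vertices $h\eps_i$, whose interior lattice points form $P_{h-1}$.
\begin{itemize}
\item If $d=1$, put $\Lambda=M$, $\cA=\cU=P_h$ and $\bx^u=x^{\tilde u}$.
\item If $d\ge2$, put $\Lambda=M\times\Z$, $\eta=(0,1)$, $\cA=P_h\times\{0,\dots,d\}$, $\cU=P_h\times\{1,\dots,d\}$, $\bx^{(u,j)}=x^{\tilde u}y^j$ and $|(u,j)|=|u|$. We call $j$ the level of $(u,j)$.
\end{itemize}
The set $\cU$ has $N:=dL(h)$ elements. Let $\Pi$ be the convex hull of $\cA$. The set $\cI$ of its interior lattice points has $g$ elements. Put $\cB=\{a\in\cU:|a|=h\}$. An \emph{outer edge} is an edge of $\Pi$ that meets $\cU$ and on which $|a|=h$. There are $n'$ outer edges of length $h$ and, if $d\ge2$, also $n$ vertical ones of length $d$. The points of $\cU$ on them form a set $\cS\subset\cB$ with $nd+n'(h-1)$ elements. Thus $A'=N-|\cS|+\lambda$.

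Vectors and matrices are indexed by $\cU$. We write $e_a$ for the standard basis, $e_a^*$ for the dual basis, and $\langle\mathcal X\rangle$ for the span of the $e_a$ with $a\in\mathcal X\cap\cU$. A vector indexed by $\cA$ is viewed in $\langle\cU\rangle$ by forgetting its other coordinates. Define
\[
\pi(w)=\sum_a w_a\,(a,1)\quad(d=1),\qquad\qquad \pi(w)=\sum_{(u,j)}j\,w_{(u,j)}\quad(d\ge2).
\]
Over any field, $\pi$ maps onto a space of dimension $N-A$. If $n$ is invertible, it is already onto on $\langle\cS\rangle$. To see this, use $(h\eps_1,1)$ if $d\ge2$, and the points $h\eps_i$ and $(h-1)\eps_i+\eps_j$ if $d=1$.

\subsection{The system attached to a polynomial}
We use the following standard facts (see \cite[\S4.1]{Ka}). Over a field of characteristic $p$, the solutions of $z=Hz^{(p)}$ are separably algebraic and form an $\F_p$-vector space. Solutions independent over $\F_p$ are independent over any field containing their entries. Over a ring in which $\det H$ is a unit, a system of size $N$ defines a finite \'etale group scheme of rank $p^N$.

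Let $K$ be a field of characteristic $p$ and let $E=\sum_{a\in\cA}b_a\bx^a\neq0$, with $b_a\in K[t]$. The monomials $\bx^a$ form a basis of the polynomial ring over $K[t]$. For $u\in\cU$, let $H_{uv}\in K[t]$ be the coefficient of $\bx^{pv}$ in $\bx^uE^{p-1}$. If it is nonzero, $v$ is an average of $p$ points of $\cA$, one of which is $u$. Hence every face of $\Pi$ containing $v$ contains $u$, and in particular $v\in\cU$. So $H$ is a square matrix that preserves $\langle\cF\rangle$ for every face $\cF$. If $E$ has total degree at most $h$ in $x$, then
\begin{equation}\label{eq:deg}
\deg b_a\le\delta_a:=\frac{h-|a|}{n},\qquad \deg H_{uv}\le p\delta_v-\delta_u .
\end{equation}
Note that $\sum_{a\in\cU}\delta_a=\frac dn\sum_{i=0}^{h-1}L(i)=\kappa$.

A \emph{residue map} is a $K[t]$-linear map $\cR$ from rational functions to $K((t))$ such that $\cR(\varphi^p)=\cR(\varphi)^p$, and $\cR(\varphi^p\bx^a)=0$ for $a\notin p\Lambda$. Applying it to $\bx^uE^{p-1}/E^p$, we find that
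\begin{equation}\label{eq:z}
z=Hz^{(p)},\qquad\text{where } z_a:=\cR(\bx^a/E).
\end{equation}

The operator $\Delta$ extends to $K((x_1))\cdots((x_n))$, with values in $K((t))$. If $d=1$, it is a residue map, and for $f=\big(\sum_{a\in\cA}\alpha_a\bx^a\big)/E$ with $\alpha_a\in K[t]$ we have
\begin{equation}\label{eq:om1}
\Delta(f)=\omega(z):=\sum_a\alpha_az_a .
\end{equation}
If $d\ge2$, let $f$ be a power series with $E(x,f)=0$ and $E_y(x,f)\ne0$. Then $\varphi\mapsto\Delta(\Res_{y=f}\varphi\,dy/y)$ is a residue map. Indeed, $\varphi^py^j\,dy/y$ is exact if $p\nmid j$, and expanding $(\varphi/y)^py^{p-1}$ in powers of $y-f$ gives $\Res\varphi^p\,dy/y=(\Res\varphi\,dy/y)^p$. Here $z_{(u,j)}=\Delta\big(x^{\tilde u}f^{j-1}/E_y(x,f)\big)$. Evaluating $(yE_y-d\cdot E)/E_y$ at $y=f$ gives
\begin{equation}\label{eq:om2}
\Delta(f)=\omega(z):=\sum_{(u,j)\in\cU}(j-1-d)\,b_{(u,j-1)}\,z_{(u,j)} .
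\end{equation}

These formulas cover every $f$ of degree at most $d$ and height at most $h$, and the coefficient of $z_a$ in $\omega$ then has degree at most $\delta_a$. To check this for $d\ge2$ we may take $K$ perfect, since by linear algebra the degree and the height do not change under extension of constants. If the minimal polynomial $E$ had $E_y=0$, differentiating $E(x,f)=0$ would give $E_{x_i}=0$ for all $i$, and $E$ would be a $p$-th power.

We call $f$ \emph{regular} if $E(0)\ne0$ (for $d=1$) or $E_y(0,f(0))\ne0$ (for $d\ge2$). In that case the coordinate $z_0$, or $z_{(0,1)}$, is nonzero. Its index lies in $\cI$.

\subsection{The universal system}
Suppose that no $b_a$ is zero, and put $w_a=b_az_a$. We keep the letter $\omega$ for the same form written in the coordinates $w$. For $a=u$ or $a=(u,j)$, put $\psi(a)=\tilde u_n$ and $c_a=b_at^{\psi(a)}$. Then $E=\sum c_aX^a$, where $a\mapsto X^a:=t^{-\psi(a)}\bx^a$ is multiplicative.

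A \emph{convex relation} with centre $v$ is a vector $\rho\in\Z^{\cA}$ with $\sum\rho_a(a,1)=0$ whose only negative coordinate is $\rho_v$. By the multinomial formula, \eqref{eq:z} becomes
\begin{equation}\label{eq:w}
w=\sH(c)\,w^{(p)},\qquad
\sH(c)e_v=e_v+\sum_\rho\frac{(p-1)!}{(p+\rho_v)!\prod_{a\ne v}\rho_a!}\,c^\rho\,\rho ,
\end{equation}
where $\rho$ runs over the convex relations with centre $v$ and $\rho_v\ge-p$. In particular $\pi\sH=\pi$, so $\pi(w)$ has coordinates in $\F_p$ for every solution $w$.

When $\sH(c)$ is invertible, we let $V$ be the space of solutions, and we put
\[
V_0=V\cap\ker\pi,\qquad V_\partial=V\cap\langle\cU\setminus\cI\rangle .
\]
Then $\dim V_0=A$, and $V_\partial$ has codimension $g$ and spans $\langle\cU\setminus\cI\rangle$. If $p\nmid n$, it follows that $V=V_0+V_\partial$. A \emph{fundamental matrix} is a matrix whose columns form a basis of $V$. The Galois group acts on it by right multiplication.

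Let $\cN\subset\GL_N$ be the group of matrices $\sigma$ that satisfy $\pi\sigma=\pi$ and preserve $\langle\cU\setminus\cI\rangle$. Let $\Gamma$ be the normal subgroup of those that have determinant $1$ and fix $\langle\cU\setminus\cI\rangle$ pointwise. If $p\nmid n$, there is a fundamental matrix in $\cN$, so that $\Gamma(\F_p)$ is a well-defined subgroup of $\GL(V)$. Over $\Z[1/n]$, each $e_v$ with $v\in\cI$ is congruent modulo $\langle\cU\setminus\cI\rangle$ to a vector of $\ker\pi$. Using these vectors as part of a basis, we get
\[
\Gamma\simeq\mathbb G_a^{\,g(A-g)}\rtimes\SL_g .
\]
The finitely many elementary matrices of $\Gamma$ generate $\Gamma(\F_p)$, and in characteristic zero they generate a Zariski dense subgroup. If $g\ge2$, then $\Gamma$ is perfect and
\begin{equation}\label{eq:orbit}
\Gamma(\F_p)\,w=(w+V_0)\setminus V_\partial\quad\text{has $p^A-p^{A-g}$ elements, for every } w\in V\setminus V_\partial .
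\end{equation}

\section{Monodromy of the universal system}\label{sec:mono}

In this section $k=\overline{\F}_p$ and the $c_a$ are indeterminates. The convex relations span a rational polyhedral cone $C$. It contains no line, because a strictly convex function on $\cA$ pairs positively with every convex relation. So $S=\operatorname{Spec}k[c^\rho:\rho\in C\cap\Z^{\cA}]$ is a normal toric variety with a fixed point $o$.

By \eqref{eq:w}, $\sH$ is regular on $S$ and $\sH(o)=1$. In particular $\det\sH\ne0$. The solutions form a finite \'etale cover of $S^\circ=\{\det\sH\ne0\}$, whose fibre at $o$ is $\F_p^{\cU}$. Let $G\subset\GL_N(\F_p)$ be its monodromy group. Since $S^\circ$ is normal, $G$ is the Galois group of the system over $k(c)$. We identify $V$ with $\F_p^{\cU}$ by expanding the solutions at $o$. This identification respects $\pi$ and the subspaces attached to faces. We write $\tau(v,\rho)$ for the map $x\mapsto x+x_v\rho$.

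\begin{defn}
A \emph{star} with centre $v$ and rays $s_1,\dots,s_r$, where $r\ge2$, is a subset $T=\{v,v+s_1,\dots,v+s_r\}$ of $\cA$ such that $\sum s_i=0$ and $s_1,\dots,s_{r-1}$ belong to a basis of $\Lambda$. Its relation is $\rho_T=\sum_ie_{v+s_i}-re_v$.
\end{defn}

\begin{lem}\label{lem:star}
Let $T$ be a star with $r\le p$ rays and centre $v\in\cU$. Then $G$ contains a nontrivial subgroup $G_T$ consisting of maps $\tau(v,\mu\rho_T)$ with $\mu\in\F_p$. If $r<p$, the determinant identifies $G_T$ with a subgroup of $\F_p^*$ whose index divides $\lfloor p/r\rfloor$.
\end{lem}

\begin{proof}
The convex hull of $T$ contains no other lattice point. By removing vertices from $\cA$ one at a time, we can number the points $a_1,a_2,\dots$ of $\cA\setminus T$ so that each lies outside the convex hull of $T$ and its predecessors. For a large integer $R$, put
\begin{equation}\label{eq:phi}
\phi|_T=0,\qquad\phi(a_i)=R^i .
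\end{equation}
If a convex relation is not supported in $T$, the last point of its support is not its centre. So $\phi$ pairs positively with each of the finitely many generators of $C$, except for the multiples of $\rho_T$. Hence $\rho_T$ spans an extremal ray of $C$. The corresponding toric curve in $S$ is an affine line through $o$, with coordinate $s=c^{\rho_T}$. On this line,
\[
\sH=\tau(v,B(s)\rho_T),\qquad B(s)=\sum_{l=1}^{\lfloor p/r\rfloor}\frac{l\,(p-1)!}{l!^r\,(p-rl)!}\,s^l .
\]
Let $G_T\subset G$ be the monodromy group along it.

Let $\xi\in s\F_p[[s]]$ satisfy $\xi=\xi^p+B\cdot(1-r\xi)^p$, and put $F=1-r\xi$, so that $F^{1-p}=1-rB$. The solution with value $x$ at $s=0$ is $x+x_v\xi\rho_T$. The roots of the equation for $\xi$ are the $\xi+\mu F$ with $\mu\in\F_p$, and an automorphism sending $\xi$ to $\xi+\mu F$ acts as $\tau(v,\mu\rho_T)$. If $r=p$, the equation is $\xi^p-\xi=s$, which is irreducible. If $r<p$, this automorphism multiplies $F$ by $1-r\mu=\det\tau(v,\mu\rho_T)$. By Kummer theory, the index of $\det G_T$ divides $\deg B=\lfloor p/r\rfloor$, which is less than $p-1$.
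\end{proof}

We shall use the stars with the following rays, where the centre is $v=u$ or $v=(u,j)$.
\begin{enumerate}
\item[(a)] $\eps_1,\dots,\eps_n$, if $|v|<h$.
\item[(b)] $\eps_i,-\eps_i$, if $|v|<h$ and $\tilde u_i>0$.
\item[(c)] $\eps_i+\eps_{i'}$ and the $\eps_l$ with $l\ne i,i'$, if $n\ge3$, $i\ne i'$ and $|v|\le h-2$.
\item[(d)] $\eta,-\eta$, if $0<j<d$.
\item[(e)] $\eps_i\pm\eta$, $\mp\eta$ and the $\eps_l$ with $l\ne i$, if $|v|<h$ and $0<j<d$.
\end{enumerate}

\begin{lem}\label{lem:span}
The relations of these stars, for $v\in\cI$, span $V_0$.
\end{lem}

\begin{proof}
A linear form that kills them is a function $\chi:\cA\to\F_p$ that vanishes outside $\cU$. If it is affine, it factors through $\pi$. So it suffices to show that any function $\chi$ on $\cA$ killing these relations is affine.

Let $d=1$. After subtracting an affine function, $\chi$ vanishes at $0,\eps_1,\dots,\eps_{n-1}$, and hence on $P_1$ by (a). If $|u|\ge2$, write $u=u'+\eps_i+\eps_{i'}$ with $|u'|=|u|-2$. Use (b) at $u'+\eps_i$ if $i=i'$, and (c) at $u'$ otherwise (this case occurs only for $n\ge3$). By induction on $|u|$ we get $\chi(u)=0$.

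Let $d\ge2$. In the same way we may assume that $\chi$ vanishes on level $1$ and at $(0,0)$. For $|u|<h$, the stars (d) and (e) at $(u,1)$ give $\chi(u+\eps_i,0)=-\chi(u,2)=\chi(u,0)$. So $\chi$ vanishes on level $0$. If it vanishes on levels $j-1$ and $j<d$, then (d) and (e) show that it vanishes on level $j+1$.
\end{proof}

\begin{prop}\label{prop:G}
If $p>n$, then $G\supset\Gamma(\F_p)$.
\end{prop}

\begin{proof}
For $v\in\cI$, let $R_v\subset V_0$ be the span of the vectors $\rho$ with $\tau(v,\rho)\in G$, and put $W_v=R_v\cap\ker e_v^*$. By Lemma \ref{lem:star}, $R_v$ contains the relations of the stars (a)--(e) centred at $v$.

A \emph{homology} at $v$ is a map $\tau(v,(\mu-1)\rho)$ with $\rho_v=1$ and $\mu\ne0,1$. We call $\rho$ its direction. The star (a) provides one in $G$. The vectors $\rho'$ with $\rho'_v=0$ and $\tau(v,\rho')\in G$ form an additive group $W'$, hence a subspace. Conjugation by $\tau(v,\rho')$ adds $\rho'$ to the direction of a homology. The commutator of two homologies at $v$ is $\tau(v,\rho')$, where $\rho'$ is the difference of their directions times a nonzero scalar. So the directions of the homologies at $v$ in $G$ form one coset of $W'$. It follows that $W_v=W'$, and that for every $\rho\in R_v$ there is $\mu\ne0$ with $\tau(v,\mu\rho)\in G$. It remains to prove that $R_v=V_0$.

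For $v,v'\in\cI$, write $v\to v'$ if some $\rho\in W_v$ has $\rho_{v'}\ne0$. In that case, take $\rho'\in R_{v'}$ with $\rho'_v=0$, and $\sigma=\tau(v',\mu\rho')\in G$ with $\mu\ne0$. Then $\sigma\tau(v,\rho)\sigma^{-1}=\tau(v,\rho+\mu\rho_{v'}\rho')$, so $\rho'\in W_v$. Thus $R_{v'}\cap\ker e_v^*\subset W_v$. If also $v'\to v$, comparing dimensions shows that this inclusion and the symmetric one are equalities. Then $W_v$ and $W_{v'}$ are distinct hyperplanes of both $R_v$ and $R_{v'}$, so $R_v=R_{v'}$.

We have $v\to v'$ as soon as there are two stars centred at $v$, with fewer than $p$ rays, exactly one of which contains $v'$. If $d\ge2$, comparing (a) and (b) with (d) gives arrows in both directions between vertical neighbours in $\cI$, and between $v$ and $v-\eps_i$ when $\tilde u_i>0$. If $d=1$, then $n\ge3$. For $\tilde u_i>0$, comparing (b) with (a) gives $v\to v-\eps_i$, and comparing (a) with (c) gives $v-\eps_i\to v$. So all the $R_v$ coincide, and they equal $V_0$ by Lemma \ref{lem:span}.
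\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We write $\hgt$ for the absolute logarithmic Weil height over a rational function field, normalized by $\hgt(t)=1$. The height of an algebraic series $\beta$ in $t$ is its degree times $\hgt(\beta)$.

\subsection{Upper bounds}
Write $\Delta(f)=\omega(z)$ as in Section \ref{sec:frob}. Adjoin indeterminates $b'_a$ to $K$, and deform $E$ to $E+\zeta\sum b'_a\bx^a$, keeping $\omega$ fixed. The new matrix $H$ satisfies \eqref{eq:deg}. It is invertible, because the new $c_a$ are algebraically independent. By Hensel's lemma, $z$ deforms to a solution $z_\zeta$ with entries in $K((t))[[\zeta]]$. It suffices to bound the degree and the height of $\omega(z_\zeta)$ over $K(\zeta)(t)$. Indeed, we can scale its minimal polynomial to be a polynomial in $\zeta$ not divisible by $\zeta$, and then put $\zeta=0$.

The conjugates of the solution lie in one coset of $V_0$, so there are at most $p^A$ of them. They are either all inside or all outside $V_\partial$. If $p>n$, the coset meets $V_\partial$ in $p^{A-g}$ points, so there are at most $p^A-p^{A-g}$ conjugates.

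At a finite place $H$ is integral. The relation $z_\zeta^{(p)}=H^{-1}z_\zeta$ then gives $|z_\zeta|^{p-1}\le|\det H|^{-1}$ for the maximum norm, and hence
\[
\log^+|\omega(z_\zeta)|\le-\frac{\log|\det H|}{p-1}.
\]
At infinity, \eqref{eq:deg} lets us argue in the same way with the vector $(t^{\delta_a}z_{\zeta,a})$ and the matrix $(t^{\delta_u-p\delta_v}H_{uv})$. This adds $\kappa\log|t|$ to the right-hand side. The product formula gives $\hgt(\omega(z_\zeta))\le\kappa$. This proves (i) and the upper bound in (ii).

\subsection{The generic series}
Let $p>n$. Take the $b_a$, and the $\alpha_a$ if $d=1$, to be indeterminates, and let $K$ be the field that they generate over $k=\overline{\F}_p$. The Galois group of the system over $K(t)$ is $G$. Its Galois group $\geo$ over $\overline K(t)$ is a normal subgroup of $G$.

Let $f$ be the corresponding regular series. If $d\ge2$, this requires the choice of a root $y_0$ of $E(0,y)$, and $f$ has coefficients in the separable extension $K'=K(y_0)$. If $d=1$, put $K'=K$. Let $w\in V\setminus V_\partial$ be the solution attached to $f$.

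\begin{prop}\label{prop:gen}
In this setting the following hold.
\begin{enumerate}
\item[(i)] The group $\geo$ contains $G_T$ for the stars $T$ of type {\rm(a)} or {\rm(e)} whose centre $v\in\cU$ has $|v|=0$. It also contains $\Gamma(\F_p)$.
\item[(ii)] The degree of $\Delta(f)$ is the size of the orbit $\geo w$.
\item[(iii)] If $g\ge2$, then $\omega$ is injective on $V_0$.
\item[(iv)] If $g\ge2$, the kernel of $\omega$ on $V\otimes\overline K$ is contained in $\langle\cB\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take a monomial valuation $\nu$ on $K$ with $\nu(b_a)=\phi(a)$, where $\phi$ is given by \eqref{eq:phi}. Extend it to $\overline K$, and then by the Gauss rule to $\overline K(t)$. The valuation ring $\mathcal O$ has residue field $k'(t)$, with $k'$ algebraically closed. Since $\sum_a\psi(a)(\rho_T)_a=1$, we obtain a map $\operatorname{Spec}\mathcal O\to S^\circ$ that sends the closed point to the point $s=\beta t$ of the line of Lemma \ref{lem:star}, for some nonzero $\beta\in k'$. The monodromy group over $k'(t)$ is therefore conjugate to $G_T$. It is contained in the monodromy group over $\mathcal O$, which is $\geo$ because $\mathcal O$ is normal. As $\geo$ is normal in $G$, it contains $G_T$.

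In particular $\geo$ contains a homology at some $v\in\cI$. Its commutators with the elements $\tau(v,\rho)$ of $\Gamma(\F_p)$ give all these elements. Their conjugates generate $\Gamma(\F_p)$.

(ii) Derivations of $K$ extend to $K'$ and act on power series coefficientwise. They preserve $K'(t,\Delta(f))$, since this field is separably algebraic over $K'(t)$. We have $\partial\Delta(f)/\partial\alpha_a=z_a$ if $d=1$, and $\partial\Delta(f)/\partial b_{(u,j-1)}=-z_{(u,j)}$ if $d\ge2$. Hence $K'(t,\Delta(f))=K'(t,w)$.

(iii) By (ii), $\omega$ is injective on $\geo w$. By (i) and \eqref{eq:orbit}, this orbit fills more than half of $w+V_0$. So every element of $V_0$ is a difference of two of its points.

(iv) Let $x$ be in the kernel. Take $\sigma\in G$, take $v\in\cU$ with $|v|=0$, and let $T$ be the star (a) at $v$. The kernel is stable under $\sigma^{-1}G_T\sigma\subset\geo$, so it contains $e_v^*(\sigma x)\,\sigma^{-1}\rho_T$. By (iii), $e_v^*(\sigma x)=0$. The forms $e_v^*\sigma$ span a $G$-stable space. If such a space contains $e^*_{v'-\eps_i}$, then the star (b) at $v'$ shows that it contains $e^*_{v'}$. By induction it contains every $e_{v'}^*$ with $|v'|<h$.
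\end{proof}

Assertion (iii) depends only on the $c_a$ and, if $d=1$, on the $\alpha_a/b_a$. So it holds whenever these are algebraically independent over $k$.

\subsection{Lower bounds}
Let $g\ge2$. By Proposition \ref{prop:gen} and \eqref{eq:orbit}, $\Delta(f)$ has degree $p^A-p^{A-g}$.

To bound its height from below, we use the valuation $\nu$ for the star (a) centred at $v=0$ if $d=1$, and at $v=(0,d)$ if $d\ge2$. We arrange that the coefficient of $w_v$ in $\omega$ has strictly smaller valuation than all the others. If $d=1$, we give the other $\alpha_a$ large valuations. If $d\ge2$, the coefficient of $w_{(u,j)}$ is $(j-1-d)b_{(u,j-1)}/b_{(u,j)}$. It then suffices to number the points in \eqref{eq:phi} by decreasing level, starting level $d-1$ with $(0,d-1)$.

Divide $\omega$ by the coefficient of $w_v$. This changes neither the degree nor the height of $\omega(w)$. Its minimal polynomial is $\Phi_0(t)\prod_{w'\in\geo w}(y-\omega(w'))$, and we normalize $\Phi_0$ by $\nu(\Phi_0)=0$. Since the system is finite \'etale over $\mathcal O$, its solutions are integral for an extension of $\nu$, and they reduce bijectively to the solutions $x+x_v\xi\rho_T$ of Lemma \ref{lem:star}. So the minimal polynomial reduces to a nonzero element of $k'[t,y]$ whose roots have the form $x_vF(\beta t)$.

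At most $p^{A-1}$ of these roots have $x_v=0$, because $e_v^*$ is nonzero on $\ker\pi$. Each of the others has Weil height $\lfloor p/n\rfloor/(p-1)\ge1/(2n)$. By Gauss's lemma, the degree in $t$ of a polynomial is at least the sum of the Weil heights of its roots. The height of $\Delta(f)$ is therefore at least
\[
\frac{p^A-p^{A-g}-p^{A-1}}{2n}\ge\frac{p^A}{4n}.
\]

Finally, the coefficients of $f$ and of the minimal polynomial of $\Delta(f)$ lie in a finitely generated $k$-algebra, and this polynomial is absolutely irreducible. By the Bertini--Noether theorem it stays irreducible, with the same degrees in $t$ and $y$, at a dense set of $k$-points. Any such point gives a series over a finite field. This proves Theorem \ref{thm:main}. \qed

\begin{rem}\label{rem:g1}
If $g=1$, use the star (a) for $d=1$ and the star (e) for $d=2$. It has $r\ge3$ rays. For $p>r$ with $p\equiv-1\pmod r$, the number $\gcd(p-1,\lfloor p/r\rfloor)$ divides $r-2$. The orbits of $\Gamma(\F_p)$ outside $V_\partial$ have $p^{A-1}$ elements. So Lemma \ref{lem:star} and Proposition \ref{prop:gen} give a diagonal of degree at least $p^{A-1}(p-1)/(r-2)$.
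\end{rem}

\section{From generic to special coefficients}\label{sec:transfer}

In this section $g\ge2$. Fix primes $p_i\to\infty$ and a nonprincipal ultrafilter, to which ``almost all'' refers. The ultraproduct $\mathbf K$ of the fields $\overline{\F}_{p_i}$ is algebraically closed of characteristic zero. The \emph{limit} of a sequence is its class in $\mathbf K$. Limits of power series are taken coefficientwise.

\begin{defn}
Let $K$ have characteristic zero and let $t_0\in\{0,1\}$. A matrix $Y\in\cN(K[[t-t_0]])$ is \emph{large} if every polynomial relation over $K[t]$ among the entries of $Y$ is also satisfied by $Y\gamma$, for all $\gamma\in\Gamma(K)$.
\end{defn}

This property is preserved by extension of $K$ and by right multiplication by $\cN(K)$. It suffices to check it for the elementary matrices $\gamma$. In our applications it is checked by reduction. Suppose that, for all large $p$, the reduction of $Y$ is a fundamental matrix whose Galois group over the algebraic closure of the constants contains $\Gamma(\F_p)$. Then a relation for $Y$ holds for $Y\gamma$ modulo all large primes, and so it holds in characteristic zero.

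We need the following results of Nori \cite[Theorems B and C]{No}. Let $p$ be large in terms of $N$ and let $G_1$ be a subgroup of $\GL_N(\F_p)$. Let $G_1^+$ be generated by its elements $\sigma$ of order $p$, and let $\widetilde G_1$ be the algebraic group generated by the one-parameter groups $\exp(s\log\sigma)$. Then $G_1^+=\widetilde G_1(\F_p)^+$, and $G_1/G_1^+$ has an abelian subgroup of index bounded in terms of $N$.

\begin{lem}\label{lem:transfer}
For each $i$, consider an invertible system \eqref{eq:w} in which the $c_a$ are nonzero elements of $\overline{\F}_{p_i}[t]$ of bounded degree. Let $G_i$ be its Galois group over $\overline{\F}_{p_i}(t)$, and let $Y_i\in\cN(\overline{\F}_{p_i}[[t-t_0]])$ be a fundamental matrix. If the limit $Y$ of the $Y_i$ is large, then $G_i\supset\Gamma(\F_{p_i})$ for almost all $i$.
\end{lem}

\begin{proof}
The matrix $\sH_i$ of the system has entries of degree $O(p_i)$. From $Y_i^{(p_i)}=\sH_i^{-1}Y_i$ we get
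\begin{equation}\label{eq:ht}
(p_i-1)\hgt(Y_i)\le\hgt(\sH_i^{-1})=O(p_i).
\end{equation}
Let $\mathcal H\subset\GL_N(\mathbf K)$ be the Zariski closure of the ultraproduct of the $G_i$. By Chevalley's theorem, it is the stabilizer of a line $\ell$ in a representation $\varrho$ of $\GL_N$. These are limits of lines $\ell_i$ in representations $\varrho_i$ of bounded degree. For almost all $i$, the projective point $\varrho_i(Y_i)\ell_i$ is fixed by the Galois group. By \eqref{eq:ht} it has polynomial coordinates of bounded degree. So $\varrho(Y)\ell$ is rational over $\mathbf K(t)$. As $Y$ is large, $\varrho(Y\gamma)\ell=\varrho(Y)\ell$ for $\gamma\in\Gamma$. Hence $\Gamma\subset\mathcal H$.

For dimension reasons, $\widetilde G_i$ is a product of at most $2N^2$ of its generating one-parameter groups. The ultraproduct $\widetilde{\mathcal H}$ of the $\widetilde G_i$ is thus a constructible subgroup, and so it is closed. By Nori's second assertion it contains the commutators of a subgroup of finite index of $\mathcal H$. Since $\Gamma$ is connected and perfect, $\Gamma\subset\widetilde{\mathcal H}$. So for almost all $i$ the elementary matrices of $\Gamma$ lie in $\widetilde G_i(\F_{p_i})$. They have order $p_i$, so they lie in $G_i$.
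\end{proof}

\begin{rem}\label{rem:int}
Let $f$ be a regular series defined by integer polynomials, with $f(0)\in\Z$ if $d\ge2$. Put $D=E(0)$ if $d=1$, and $D=E_y(0,f(0))$ otherwise. Then $Df(D^2x)\in\Z[[x]]$. This rescaling does not change the degree of the diagonal modulo a prime $p\nmid D$.
\end{rem}

\section{An integer series with high degree modulo almost all primes}\label{sec:fixed}

We prove Theorem \ref{thm:fixed}. Choose affine forms $l_1,\dots,l_h$ in $x$ with positive integer coefficients. We require that any $n$ of the $n+h$ hyperplanes $x_i=0$ and $l_i=0$ meet in a single point, which lies on no other. With indeterminates $\beta_a$, put
\[
E_0=\prod_{i=1}^hl_i\cdot\prod_{j=1}^d(y+j),\qquad E=E_0+t\sum_{a\in\cA}\beta_a\bx^a .
\]
If $d=1$, we omit everything involving $y$, and we take indeterminates $\alpha_a$ as the coefficients of the numerator. The polynomial $E$ has degree $h+n$ in $x$, and each $b_a(0)$ is a positive integer.

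\begin{lem}\label{lem:nodes}
There are an integer $D\ge1$ and a matrix $Y\in\cN(\Z[1/D][\beta][[t]])$, with $Y(0)=1$, whose reduction modulo every large prime is a fundamental matrix of \eqref{eq:w}.
\end{lem}

\begin{proof}
A \emph{node} $q$ is an intersection point of $n$ of the hyperplanes, at least one of which is a coordinate hyperplane, together with a value $y=-j$, where $1\le j\le d$. There are $N$ nodes. Use $y+j$ and the equations of these hyperplanes as coordinates, with one of the $x_i$ last. Let $\Res_q$ be the residue in the corresponding field of iterated Laurent series. Put
\[
\cR_q(\varphi)=\sum_{m\in\Z}t^m\Res_q(\varphi\,t^{-m}\,\Omega),\qquad\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\wedge\frac{dy}{y}.
\]
Modulo a large prime this is a residue map. Indeed, the product of $\varphi^p\Omega$ by a monomial that is not a $p$-th power is exact. Moreover $\Res_q(\varphi^p\Omega)=\Res_q(\varphi\Omega)^p$, since the Cartier operator sends $\varphi^p\Omega$ to $\varphi\Omega$ and does not depend on the coordinates.

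We have $E\equiv E_0$ modulo the last coordinate. So $\cR_q(\bx^a/E)\in\Z[1/D][\beta][[t]]$ for a suitable $D$. Its constant term is $\Res_q(\bx^a\Omega/E_0)$, which is $\bx^a(q)$ times a nonzero rational number depending only on $q$.

The matrix $(\bx^a(q))$ is invertible, by the interpolation argument of Chung and Yao \cite{CY}. Consider the product of $y$ and of all the forms $x_i$, $l_i$, $y+j$ that do not vanish at $q$. It vanishes at every node except $q$. Modulo $t$, which vanishes at all nodes, it is a combination of the $\bx^a$ with $a\in\cU$.

Let $Y$ be the matrix $(b_a\cR_q(\bx^a/E))$, multiplied on the right by the inverse of its value at $0$. By \eqref{eq:z} it reduces to a fundamental matrix. Modulo $p$, the matrix $\pi Y$ is constant, and a solution of the subsystem indexed by $\cI$ that vanishes at $0$ is zero. So $Y$ lies in $\cN$ modulo all large primes, and hence in characteristic zero.
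\end{proof}

Let $p$ be large and let $K=\overline{\F}_p(\alpha,\beta)$. The field $K(t)$ is purely transcendental over $\overline{\F}_p(c)$, so the Galois group over $K(t)$ is $G$. The splitting field lies in $K((t))$, so the Galois group over $\overline K(t)$ is $G$ as well. By Proposition \ref{prop:G}, $Y$ is large.

There is therefore a nonzero $\Theta\in\Z[\beta]$ such that the Galois group over $\overline{\F}_p(t)$ contains $\Gamma(\F_p)$ whenever $\beta\in\F_p^{\cA}$ and $\Theta(\beta)\ne0$. Otherwise, list the nonzero integer polynomials, and choose a counterexample $(p_i,\beta_i)$ at which the first $i$ of them do not vanish. The limit of the $\beta_i$ has algebraically independent coordinates, which contradicts Lemma \ref{lem:transfer}.

We next show that $\omega$ is injective on $V\otimes K$. Let $x$ be in the kernel, written in the coordinates of Section \ref{sec:mono}. If $v\in\cU$ is not a vertex of $\Pi$, it is the centre of a star $T$ of type (a), of type (d), or with rays $\pm(\eps_i-\eps_{i'})$. The kernel is stable under $G_T$, so it contains $x_v\rho_T$. By Proposition \ref{prop:gen}(iii), $x_v=0$. If $v$ is a vertex, then $e_v$ is itself a solution, and $\omega(e_v)$ is $\alpha_v/b_v$ or $-b_{v-\eta}/b_v$. These functions of $t$ have distinct poles, so $x=0$.

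Hence some $N\times N$ minor $\Theta'(\alpha,\beta)$ of the matrix of Taylor coefficients of $\omega Y$ is a nonzero polynomial. Specialize $\alpha$ and $\beta$ to integers with $\Theta\Theta'\ne0$. Let $f$ be the resulting regular series, with $f(0)=-1$ if $d\ge2$. For all large $p$, the Galois group contains $\Gamma(\F_p)$ and $\omega$ is injective on $V$. By \eqref{eq:orbit}, $\Delta(f)_{|p}$ has degree $p^A-p^{A-g}$. Remark \ref{rem:int} completes the proof. \qed

\section{Proof of Theorem \ref{thm:Z}}\label{sec:Z}

\subsection{The upper bound}\label{ss:edges}
Let $K=\F_p$, and write $\Delta(f)=\omega(z)$. By \eqref{eq:deg}, the restrictions of $H$ and $\omega$ to $\langle\cB\rangle$ have constant coefficients.

Let $a_0,\dots,a_l$ be the points of an outer edge, and let $Q(X)=\sum b_{a_i}X^i$ be its \emph{edge polynomial}. The entry $H_{a_ia_j}$ is the coefficient of $X^{pj-i}$ in $Q^{p-1}$. If $Q\ne0$, this is, up to transposition, the matrix of the Cartier operator on the forms $X^i\,dX/(XQ)$ with $0\le i\le l$. For a vertical edge one then passes to the quotient by the bottom vertex.

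A power of the Cartier operator sends these forms to forms with simple poles. Taking finite residues embeds the latter in $\F_p\oplus\bigoplus_i\F_{p^{l_i}}$, where the $l_i$ are the degrees of the distinct irreducible factors of $Q$ other than $X$. On residues the operator acts as the inverse of Frobenius. If $Q$ is squarefree of degree $l$ and $Q(0)\ne0$, we get an isomorphism, and the characteristic polynomial is
\begin{equation}\label{eq:edge}
(X-1)\prod_i(X^{l_i}-1).
\end{equation}

Let $\chi\in\Z[X]$ be the least common multiple of $X-1$ and of all the $X^{l_i}-1$, over all outer edges. Then $\deg\chi\le\lambda$, and $H^m\chi(H)$ vanishes on $\langle\cS\rangle$ for large $m$. On the solutions lying in $\langle\cS\rangle$, the matrix $H$ acts as the inverse of Frobenius, so $\chi(H)$ kills them. Their images under $\omega$ are therefore roots of an additive polynomial of degree at most $p^\lambda$. These solutions have codimension at most $N-|\cS|$ among all solutions, since the coordinates outside $\cS$ satisfy a system of that size. So $\omega$ takes at most $p^{A'}$ values on solutions, and $\Delta(f)$ has at most $p^{A'}$ conjugates. Reduction modulo $p$ does not increase the degree or the height of an integer series, so $D_p\le p^{A'}$.

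From now on $g\ge2$. We fix a nonprincipal ultrafilter on the primes. As it is arbitrary, it suffices to prove the lower bound for almost all $p$ in the sense of Section \ref{sec:transfer}.

\subsection{A fundamental matrix in characteristic zero}
Let the $c_a$ be indeterminates and put $m=|\cA|$. Let $\mathcal D$ be the domain of integer series in $c$ supported in finitely many translates of the cone $C$. Define $Y_{uv}\in\mathcal D$ as the constant term in $X$ of $c_uX^u/\sum c_aX^a$, expanded in powers of the $c_a/c_v$. Explicitly,
\[
Ye_v=e_v+\sum_\rho(-1)^{\rho_v+1}\frac{(-\rho_v-1)!}{\prod_{a\ne v}\rho_a!}\,c^\rho\,\rho ,
\]
where $\rho$ runs over all convex relations with centre $v$. Series of this kind appear in \cite{AS}. The matrix $Y$ lies in $\cN$ and preserves the subspaces attached to faces. The proof of \eqref{eq:z} gives $Y\equiv\sH Y^{(p)}\pmod p$. So $Y$ reduces to the fundamental matrix at $o$.

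Each entry of $Y$ is the Hadamard product of a rational series with the generating series of a rational cone. It is therefore D-finite, by \cite{Li}. Put $\theta_a=c_a\,\partial/\partial c_a$. Stack the matrices $\theta^\iota Y$, for all multi-indices $\iota$ up to a sufficiently high order, into one matrix $J$ with $N$ columns. Then $\theta_aJ=M_aJ$ for some matrices $M_a$ over $\Q(c)$. Let $J_p$ be formed in the same way from $\sH$. Its entries are Laurent polynomials of degree $O(p)$. For large $p$,
\begin{equation}\label{eq:J}
J\equiv J_p\,Y^{(p)}\pmod p,\qquad\theta_aJ_p=M_aJ_p .
\end{equation}

Let $Z$ be the Zariski closure of $J$ over $\Q(c)$, and let $Z_0$ be that of $Y$ in $\GL_N$. Consider the constant invertible matrices $\sigma$ for which $J\sigma$ satisfies the equations of $Z$. Expanding in powers of $c$ turns this into polynomial conditions on $\sigma$ over $\Z$. Over $\Q$ they define an algebraic group $\cG$, the stabilizer of $Z$. It lies in $\cN$ and preserves the subspaces attached to faces. Galois automorphisms commute with derivations, so $G\subset\cG(\F_p)$ for large $p$.

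\begin{lem}\label{lem:torsor}
The variety $Z_0$ is a torsor under $\cG$. Moreover, let $\bb_p\in(\F_p^*)^{\cA}$ have a limit $\bb$ with algebraically independent coordinates, and identify $\Q(c)$ with $\Q(\bb)$. Let $\mathbf J$ be the limit of $J_p(\bb_p)$. Then $\mathbf JY_0\in Z$ for some $Y_0\in Z_0$ that is algebraic over $\Q(\bb)$.
\end{lem}

\begin{proof}
Write $\cG$ as the stabilizer of a line $\ell$ in a representation $\varrho$, both over $\Q$. This description, and the inclusion $Z\cG\subset Z$, persist modulo large primes. The estimate \eqref{eq:ht} also holds for the height on $\overline{\F}_p(c)$, viewed as the function field of $\mathbb P^m$. So $\varrho(Y)\ell$ is rational of bounded degree modulo every large $p$. Finitely many integer series that are linearly dependent modulo infinitely many primes are linearly dependent (compare \cite[Lemma 8.1]{AB}). Hence $\varrho(Y)\ell$ is rational over $\Q(c)$. Thus $Z_0$ is contained in the torsor $\{Y_1:\varrho(Y_1)\ell=\varrho(Y)\ell\}$. Being $\cG$-stable, it equals this torsor.

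Spread out a closed point of $Z_0$ to a matrix $Y_1$ over a finite \'etale algebra $\mathsf R$ over a localization $\Z[c,1/\Theta]$. For large $p$, we have $Y^{-1}Y_1\in\cG$ at each geometric generic point of $\mathsf R/p$. As $\cG$ is defined over $\F_p$, \eqref{eq:J} gives
\[
J_p\,Y_1^{(p)}=J\,(Y^{-1}Y_1)^{(p)}\in Z .
\]
So $J_pY_1^{(p)}$ satisfies the equations of $Z$ over $\mathsf R/p$. Evaluate at a point above $\bb_p$. The value of $Y_1^{(p)}$ there is the value of $Y_1$ at the Frobenius image of that point, which again lies above $\bb_p$. We take $Y_0$ to be the limit of these values.
\end{proof}

\subsection{Values at points of the prime field}

\begin{lem}\label{lem:step}
Let $Z'$ be a closed subvariety over $\Q(c)$ of the space of matrices containing $Z$, with $\dim Z'<\dim Z$. Fix equations for it over $\Z[c]$. The proportion of $b\in(\F_p^*)^{\cA}$ for which $(b,J_p(b))$ satisfies these equations tends to $0$ along the ultrafilter.
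\end{lem}

\begin{proof}
Put $s=\dim Z$. The ultraproduct of the fraction fields of the $\mathcal D/p$ is a differential field containing $\Q(c,J)$. Its constants include the limits of $c^{(p)}$ and $Y^{(p)}$. The differential field $\Q(c,J)$ has constants $\Q$, so it is linearly disjoint over $\Q$ from the constants of the ultraproduct. By \eqref{eq:J}, we can therefore choose a tuple $\upsilon$ of $s$ entries of $J_p$ such that the limits of $c$, $c^{(p)}$ and $\upsilon$ are algebraically independent over $\Q$.

Let $D$ be a large integer, and let $c'$ be $m$ new variables. We seek a nonzero polynomial $\Phi(c,c',\upsilon)$ over $\Q$, of degree less than $D$ in each of the $m+s$ variables $c',\upsilon$. Its coefficients are $D^{m+s}$ unknown polynomials in $c$. Let the $\theta_a$ act formally, by $\theta_ac'=0$ and $\theta_aJ=M_aJ$, with the entries of $J$ viewed as variables. This action does not increase the degree in $J$. We require that
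\[
(\theta^\iota\Phi)|_{c'=c}\quad\text{lie in the ideal of $Z'$, for all }|\iota|<D'.
\]
The polynomials in $J$ of degree at most $sD$ span a space of dimension $O(D^{s-1})$ modulo this ideal. So the requirement consists of $O(D'^{\,m}D^{s-1})$ homogeneous linear differential equations over $\Q(c)$. Take $D'=\lfloor\epsilon D^{1+1/m}\rfloor$, with $\epsilon>0$ small and independent of $D$. Then there are fewer equations than unknowns. Counting the coefficients of polynomials of very large degree in $c$ shows that there is a nonzero solution $\Phi$.

For almost all $p$, the Laurent polynomial $\Phi(c,c^{(p)},\upsilon)$ over $\F_p$ is nonzero. After multiplication by a monomial, it is a polynomial of degree $O(Dp)+O_D(1)$. It vanishes to order $D'$ at each point $b$ under consideration, apart from those on a hypersurface independent of $p$. The multiplicities of a nonzero polynomial at the points of $\F_p^m$ add up to at most $p^{m-1}$ times its degree \cite[\S2.3]{DKSS}. The proportion is therefore $O(D^{-1/m})+O_D(1/p)$. Since $D$ is arbitrary, the lemma follows.
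\end{proof}

\subsection{Choice of the series}
Choose permutations that realize $\lambda$, and assign them to the outer edges. If $d=1$, then $h\ge2$ and $n'\ge3$, so we may assume that one of those of size $h$ is not an $h$-cycle. Let $X_p$ be the set of $b\in(\F_p^*)^{\cA}$ satisfying the following conditions.
\begin{itemize}
\item Each edge polynomial is squarefree, and the degrees of its irreducible factors are the cycle lengths of the assigned permutation.
\item If $d\ge2$, the polynomial $\sum_jb_{(0,j)}y^j$ has $d$ distinct roots in $\F_p$.
\end{itemize}
The density of $X_p$ is bounded below for large $p$. Indeed, the edges meet only at vertices. For fixed nonzero end coefficients, every factorization type has density bounded below, because the norm maps $\F_{p^i}^*\to\F_p^*$ are surjective homomorphisms.

There are countably many varieties $Z'$ in Lemma \ref{lem:step}, and countably many hypersurfaces in $c$ over $\Q$. By countable saturation of ultraproducts, we can choose $\bb_p\in X_p$ so that $\bb$ has algebraically independent coordinates and $\mathbf J$ has transcendence degree at least $\dim Z$ over $\Q(\bb)$. By Lemma \ref{lem:torsor}, $\mathbf JY_0$ is then a generic point of $Z$. We may thus embed $\Q(c,J)$ in $\mathbf K$ in such a way that
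\begin{equation}\label{eq:embed}
c=\bb,\qquad J=\mathbf JY_0 .
\end{equation}
In particular, the limit $\mathbf H=YY_0^{-1}$ of the matrices $\sH(\bb_p)$ is invertible. If $d=1$, we also choose numerators $\alpha$ over $\F_p$ whose limit has coordinates algebraically independent over $\Q(\bb,\mathbf J)$.

Let $f_p\in\F_p[[x]]$ be a regular series attached to $E=\sum_a(\bb_p)_a\bx^a$. Its system has matrix $\sH(\bb_pt^\psi)$. We write $V$ for the space of solutions of this system.

\begin{lem}\label{lem:special}
For almost all $p$, the Galois group of this system over $\overline{\F}_p(t)$ contains $\Gamma(\F_p)$, and the kernel of $\omega$ on $V$ lies in $\langle\cB\rangle$.
\end{lem}

\begin{proof}
Put $\theta_\psi=\sum\psi(a)\theta_a$ and
\[
\widehat Y=Y(ct^\psi)=\sum_{l\ge0}\binom{\theta_\psi}{l}Y\cdot(t-1)^l .
\]
Its coefficients lie in $\mathcal D\cap\Q(c,J)$. Modulo $p$ it is a fundamental matrix for the generic system of Proposition \ref{prop:gen}. Its coefficients are then algebraic over $\F_p(c)$, since the system determines them from the initial value $Y$. By part (i) of that proposition, $\widehat Y$ is large. By part (iv), applied modulo all large primes, a constant vector $x$ with $\omega\widehat Yx=0$ lies in $\langle\cB\rangle$. Both properties persist over $\mathbf K$.

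By \eqref{eq:J} and \eqref{eq:embed}, the limit of $\sH(\bb_pt^\psi)$, expanded at $t=1$, is $\widehat YY_0^{-1}$. For almost all $p$ the matrix $\sH(\bb_p)$ is invertible, so every solution $w$ is a power series in $t-1$. It satisfies
\[
w\equiv\sH(\bb_pt^\psi)\,w(1)^{(p)}\pmod{(t-1)^p}.
\]
So every limit of solutions has the form $\widehat Yx$ with $x$ constant. In particular, a limit of fundamental matrices in $\cN$ belongs to $\widehat Y\cN(\mathbf K)$, and Lemma \ref{lem:transfer} gives the first assertion.

Now take solutions $w_p$ with $\omega(w_p)=0$. Their limit lies in $\langle\cB\rangle$, so $w_p(1)\in\langle\cB\rangle$ for almost all $p$. The coordinates of $w_p$ outside $\cB$ then solve a subsystem and vanish at $t=1$. Hence they are zero.
\end{proof}

Let $W$ be the kernel of $\omega$ on $V_0$. By Lemma \ref{lem:special} and \eqref{eq:orbit}, the degree of $\Delta(f_p)$ is at least $(1-p^{-g})p^{A-\dim W}$.

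Put $U=\langle\cB\rangle\cap\ker\pi$, a space of dimension $|\mathcal B|-N+A$. The system has constant coefficients on $U$, so $W$ consists of vectors in $U(\overline{\F}_p)$. It is stable under Frobenius, and hence under $\sH(\bb_p)$. So it is killed by the forms $\omega\sH(\bb_p)^i$ for $0\le i<N$. Let $\mathfrak r$ be the rank on $U$ of their limits $\omega\mathbf H^i$. For almost all $p$ we obtain
\begin{equation}\label{eq:rank}
A-\dim W\ge N-|\cB|+\mathfrak r .
\end{equation}

\subsection{The rank on the boundary}
The set $\cB\setminus\cS$ is the disjoint union of the sets $\cF^\circ$ of relative interior lattice points of certain faces $\cF$, all of dimension at least $2$. The elements of $\cG$ are block triangular, with one diagonal block for each $\cF^\circ$.

\begin{lem}\label{lem:blocks}
The identity component $\cG^0$ maps onto the product of the groups $\GL(\langle\cF^\circ\rangle)$ over these faces.
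\end{lem}

\begin{proof}
A \emph{step} is a vector $\eps_i-\eps_j$ or $\pm\eta$ parallel to $\cF$. The set $\cF^\circ$ is connected by steps. For $v\in\cF^\circ$, every step is a ray of a star $T\subset\cF$ with centre $v$ and three rays. Use $\eps_i-\eps_j,\ \eps_j-\eps_l,\ \eps_l-\eps_i$ if $\cF$ is a simplex, and $\eps_i-\eps_j,\ \pm\eta,\ \eps_j-\eps_i\mp\eta$ if it is a prism. For large $p\equiv2\pmod3$, Lemma \ref{lem:star} gives $|G_T|=p-1$. So $\cG$ contains every invertible $\tau(v,\mu\rho_T)$, and its Lie algebra contains $\rho_Te_v^*$. This matrix vanishes in all diagonal blocks other than that of $\cF^\circ$.

In that block, let $\mathfrak g$ be the Lie algebra generated by these matrices, and put $\mathfrak g_v=\{\rho:\rho e_v^*\in\mathfrak g\}$. Let $v'\in\cF^\circ$ be a point of $T$ other than $v$. Put $\rho=-\rho_T/3$, so that $P=\rho e_v^*$ is idempotent. If $\rho'\in\mathfrak g_{v'}$, then $\mathfrak g$ contains the component of $\rho'e_{v'}^*$ for the eigenvalue $-1$ of $\operatorname{ad}P$, namely
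\[
(1-P)\,\rho'e_{v'}^*\,P=\rho_{v'}(\rho'-\rho'_v\rho)\,e_v^* .
\]
So $\mathfrak g_{v'}\subset\mathfrak g_v$. Hence all the $\mathfrak g_v$ coincide, and they contain all the $\rho_T$. A linear form killing the $\rho_T$ is a real function on the lattice points of $\cF$ that vanishes on the boundary and has the mean value property inside. It is zero by the maximum principle. So $\mathfrak g$ is the full matrix algebra.
\end{proof}

\begin{lem}\label{lem:r}
We have $\mathfrak r\ge|\cB|-|\cS|+\lambda$.
\end{lem}

\begin{proof}
Write $\mathbf H=Y_0\sigma Y_0^{-1}$, with $\sigma=Y_0^{-1}Y$. By Lemma \ref{lem:torsor}, $\sigma$ is a generic point of a component $\cG^1$ of $\cG$ over the algebraic closure of $\Q(\bb,\alpha)$. All these matrices preserve $U$. So $\mathfrak r$ is the rank on $U$ of the forms $\omega Y_0\sigma^i$, and this rank cannot increase when $\sigma$ is replaced by another point of $\cG^1$.

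Replace $\sigma$ by $\gamma\sigma_1\gamma^{-1}$, where $\sigma_1\in\cG^1(\overline\Q)$ and $\gamma$ is generic in $\cG^0$. We find that $\mathfrak r$ is at least the rank on $U$ of the forms $\omega Y_0\gamma\,\sigma_1^i$. The form $\omega Y$ kills no nonzero vector of $U(\overline\Q)$. Otherwise, as its entries are series with rational coefficients, it would kill a nonzero rational vector, contrary to Proposition \ref{prop:gen}(iii) for large $p$. The same holds for $\omega Y_0\gamma$, because $Y_0\gamma$ and $Y$ are both generic points of $Z_0$. By the Vandermonde determinant, $\mathfrak r$ is therefore at least the number of distinct eigenvalues of $\sigma_1$ on $U$.

Put $U'=U\cap\langle\cS\rangle$. By \eqref{eq:edge}, the eigenvalues of $\mathbf H$ on $\langle\cS\rangle$ are $\lambda$ distinct roots of unity. Those different from $1$ occur on $U'$, since $\pi\mathbf H=\pi$. The eigenvalue $1$ occurs there too. If $d\ge2$, take $e_v-e_{v'}$ for two vertices of level $d$. If $d=1$, it has multiplicity at least $3$ on some edge, on which $\pi$ has rank $2$. The characteristic polynomial of the generic point $\sigma$ on $U'$ has algebraic coefficients, so it is constant on $\cG^1$. Thus every $\sigma_1$ has these $\lambda$ eigenvalues.

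Finally, $U/U'\simeq\langle\cB\rangle/\langle\cS\rangle$. By Lemma \ref{lem:blocks}, we can choose $\sigma_1$ with $|\cB|-|\cS|$ further distinct eigenvalues on this quotient.
\end{proof}

By \eqref{eq:rank} and Lemma \ref{lem:r}, $A-\dim W\ge A'$. So $\Delta(f_p)$ has degree at least $p^{A'}-p^{A'-g}$ for almost all $p$.

It remains to lift $f_p$. Lift the coefficients of its equation to $\Z$. If $d\ge2$, choose the constant coefficient so that an integer lift of $f_p(0)$ remains a root of $E(0,y)$. Remark \ref{rem:int} then gives an integer series of degree at most $d$ and height at most $h$ whose diagonal modulo $p$ has the same degree as $\Delta(f_p)$. This proves Theorem \ref{thm:Z}. \qed

\end{document}
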